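\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{combelow}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph*)}}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\dif}{\operatorname{d}\!}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\sbv}{\operatorname{SBV}}
\newcommand{\lebe}{\operatorname{L}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\hold}{\operatorname{C}}
\newcommand{\dist}{\operatorname{dist}}
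\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dL}{\mathrm{d}_{\Lambda}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Concentration and jumps in $\bv$]{Concentration effects of $\bv$ gradients\\ reduce to jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49J45, Secondary: 28B05, 42B25}
\keywords{Generalized Young measures, Decomposition lemma, Quasiconvexity, Truncation, Functions of bounded variation}

\begin{abstract}
We prove a decomposition lemma at the exponent $p=1$. After a modification on sets of vanishing measure, which increases no convex energy in the limit, a subsequence of a bounded sequence of $\bv$ gradients concentrates in the interior only along rank-one matrices. This identifies the part of the concentration that sustains the oscillation, and shows that it can be realized by jumps. The lemma holds under every differential constraint of constant rank. The truncation behind it extends the theorems of Zhang and M\"uller to all such constraints.
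\end{abstract}
\maketitle

For $1<p<\infty$, an $\lebe^p$ bounded sequence of gradients has a subsequence that can be changed, on sets of vanishing measure, into a $p$-uniformly integrable sequence of gradients \cite{FMP,Kristensen}. This decomposition lemma is the basic tool for separating oscillation from concentration in Sobolev spaces. It is false for $p=1$. By Alberti's Lusin type theorem \cite{Alberti0}, every oscillation pattern with finite first moment occurs along some bounded sequence in $\bv$, and concentration compensates for the failure of the pattern to be a gradient. Kristensen and Rai\cb{t}\u{a} \cite{KrRa_conc} proved that one can always discard the oscillation and keep the concentration. They also showed that one cannot, in general, keep the oscillation and replace the concentration by its mean. Concentration on its own has since been described by Gennaioli and Rindler \cite{GR}, in their solution of Bouchitt\'e's vanishing mass conjecture \cite{Bouchitte}. What these results leave open is the coupling: which part of the concentration does the oscillation need?

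To state the answer, let $\nu=(\nu_x,\lambda,\nu_x^\infty)$ and $\mu=(\mu_x,\omega,\mu_x^\infty)$ be Young measures on $\Omega$. We write $\mu\preceq\nu$ if $\mu_x=\nu_x$ almost everywhere and
\begin{equation}\label{order}
\langle\mu_x^\infty,H\rangle\,\omega\leq\langle\nu_x^\infty,H\rangle\,\lambda\quad\text{as measures on }\overline\Omega
\end{equation}
for all convex and positively $1$-homogeneous integrands $H$. Thus $\mu$ and $\nu$ have the same oscillation and the same barycentre, $\omega\leq\lambda$, and the concentration directions of $\nu$ are more spread out than those of $\mu$. Up to such spreading, all concentration in $\bv$ consists of jumps:

\begin{theorem}\label{thm}
Let $\Omega$ be a bounded Lipschitz domain in $\Rn$, $n\geq2$, and let $\nu=(\nu_x,\lambda,\nu_x^\infty)$ be an $\R^{N\times n}$-valued Young measure with $\lambda(\partial\Omega)=0$. Then $\nu$ is generated by gradients of $\bv$ maps if and only if $\mu\preceq\nu$ for a Young measure $\mu$ generated by a sequence $(Dw_j)$, where $w_j\in\sbv(\Omega,\R^N)$ and the approximate gradients $\nabla w_j$ are uniformly integrable.
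\end{theorem}

Our terminology is that of \cite{AB,KrRi,KrRa}. For a measure $v=v^a\Ln+v^s$ with values in a Euclidean space $V$ we write $\|v\|$ for its total mass. If $f$ is continuous and $f^\infty(z)=\lim_{t\to\infty}f(tz)/t$ exists uniformly in $|z|=1$, we put $f(v)=f(v^a)\Ln+f^\infty(\dif v^s/\dif|v^s|)|v^s|$. A sequence $(v_j)$ generates $\nu$ if, for all such $f$,
$$
f(v_j)\wstar\langle\nu_x,f\rangle\Ln\mres\Omega+\langle\nu_x^\infty,f^\infty\rangle\lambda\quad\text{on }\overline\Omega .
$$

Theorem \ref{thm} follows from a statement about sequences which holds under general constraints. Let $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, $k\geq1$, be an operator with constant coefficients acting on $V$-valued maps. We assume that it has \emph{constant rank}, so that the rank of $\A(\xi)=\sum\xi^\alpha A_\alpha$ is the same for all $\xi\in\Rn\setminus\{0\}$. Put
$$
\Lambda=\bigcup_{\xi\neq0}\ker\A(\xi),\qquad \dL(z)=\dist(z,\Lambda).
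$$
For $\A=\curl$, the wave cone $\Lambda$ consists of the matrices of rank at most one. We call a sequence $(v_j)$ of measures on $\Omega$ \emph{$\A$-free} if, for each open $\Omega'\Subset\Omega$, we have $\A v_j=0$ in $\Omega'$ for all large $j$. A Young measure is $\A$-free if such a sequence generates it.

\begin{theorem}\label{decomp}
Let $\Omega\subset\Rn$ be open and bounded with $\Ln(\partial\Omega)=0$. Let $(v_j)$ be an $\A$-free sequence generating $\nu=(\nu_x,\lambda,\nu_x^\infty)$, where $\lambda(\partial\Omega)=0$. Then along a subsequence $v_j=w_j+z_j$, where
\begin{enumerate}
\item $z_j$ has compact support in $\Omega$, $\A z_j=0$, $z_j\wstar0$ and $\Ln(\{z_j^a\neq0\})\to0$;
\item $(w_j)$ generates a Young measure $\mu=(\nu_x,\omega,\mu_x^\infty)\preceq\nu$ with $\mu_x^\infty(\Lambda)=1$ for $\omega$-a.e.\ $x$. In particular, the functions $\dL(w_j^a)$ are uniformly integrable.
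\end{enumerate}
Conversely, suppose that $\Lambda$ spans $V$ and that $\mu$ is an $\A$-free Young measure with $\mu_x^\infty(\Lambda)=1$ for $\omega$-a.e.\ $x$. Then every Young measure $\nu$ with $\mu\preceq\nu$ and $\lambda(\partial\Omega)=0$ is $\A$-free.
\end{theorem}

So the decomposition lemma survives at $p=1$, with the distance to the wave cone in place of the norm. The closest earlier result is that of \cite{GR}. For first order operators and sequences that tend to zero in measure, it represents the distribution of concentration directions as a superposition of probability measures with barycentres in $\Lambda$; see also \cite{ANV}. The new point in Theorem \ref{decomp} is that the oscillation is arbitrary and is retained. This cannot be read off from the concentration alone: usually many measures on $\Lambda$ satisfy \eqref{order}, and the oscillation decides which of them can be used (Example \ref{ex}). In Remark \ref{jensenremark} we derive a stronger form of the Jensen inequality for $\A$-free Young measures, and in Remark \ref{norank} we give a version of the decomposition without any rank condition.

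The proof needs a truncation that respects both the differential constraint and convexity. Its construction also gives the following result.

\begin{theorem}\label{trunc}
Let $X$ be $\Rn$ or the torus $\mathbb{T}^n$. Let $K\subset V$ be nonempty, compact and convex, with $0\in K$ if $X=\Rn$, and let $\varepsilon>0$. There is a constant $c=c(\A,K,\varepsilon)$ such that for each $v\in\lebe^1(X,V)$ with $\A v=0$ there exists $\tilde v\in\lebe^1(X,V)$ with $\A\tilde v=0$,
$$
\dist(\tilde v,K)\leq\varepsilon\ \text{ a.e.},\qquad \Ln(\{\tilde v\neq v\})+\|\tilde v-v\|_{\lebe^1}\leq c\int_X\dist(v,K)\dif x .
$$
\end{theorem}

For gradients, truncations of this kind are due to Zhang \cite{Zhang} and, in the sharp form with $\varepsilon$ arbitrarily small, to M\"uller \cite{Muller}. To our knowledge they were otherwise available only for special classes: closed differential forms \cite{Schiffer}, certain potentials of order at most two \cite{Gallenmuller}, and symmetric divergence-free fields in three dimensions \cite{BGS}. The problem for more general operators is raised in \cite{BGS}.

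We use three published results. First, by \cite{Raita} there is a homogeneous operator $\B$ with constant coefficients, of some order $l$, such that $\operatorname{im}\B(\xi)=\ker\A(\xi)$ for $\xi\neq0$. Second, suppose that $\Lambda$ spans $V$. By \cite{KrRa} (see also \cite{AR}), a Young measure $\nu$ with $\lambda(\partial\Omega)=0$ is $\A$-free if and only if its barycentre is annihilated by $\A$ and, for $\Ln$-a.e.\ $x$,
\begin{equation}\label{jensen}
f\bigl(\bar\nu_x+\lambda^a(x)\bar\nu_x^\infty\bigr)\leq\langle\nu_x,f\rangle+\lambda^a(x)\langle\nu_x^\infty,f^\infty\rangle
\end{equation}
for all $\A$-quasiconvex integrands $f$ of linear growth. Here $f^\infty(z)=\limsup_{t\to\infty}f(tz)/t$. On a Lipschitz domain, $\nu$ is generated by gradients if and only if its barycentre is the gradient of a $\bv$ map and \eqref{jensen} holds for quasiconvex $f$ \cite{KrRi,KiKr}. Third, if $\Lambda$ spans $V$, then a positively $1$-homogeneous $\Lambda$-convex integrand has a supporting linear function at each point of $\Lambda$ \cite{KiKr}. Its convex envelope is therefore real-valued and agrees with it on $\Lambda$. This applies to the integrands $f^\infty$ in \eqref{jensen}.

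\medskip
Our main tool is a \textbf{slow truncation}. It replaces $v$, on an open set $O$, by averages of $v$ over balls whose radius is a small multiple of the distance to $\partial O$. Mollification with variable radius is classical, and it is used for truncation in \cite{Muller}. The point for us is that, when the radius varies slowly, the constraint can be restored at arbitrarily small cost.

Write $g_r=r^{-n}g(\cdot/r)$ for the dilations of a kernel $g$. Let $\Psi(x)=(1+|x|)^{-n-1}$, and note that $\Psi_t\leq(t'/t)^n\Psi_{t'}$ for $t\leq t'$. Fix an even smooth function $\varphi$ with integral one, positive in the open ball $B_1$ and zero elsewhere. Constants $C$ depend only on $n$, $\A$ and such fixed choices, unless they carry a subscript.

Let $O\subset\Rn$ be an open set for which $\rho=\dist(\cdot,\Rn\setminus O)$ is bounded, and let $0<\delta<\frac12$. In all sums below, $r$ runs over the integer powers of $2$. Put
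$$
\chi^r=\varphi_{r/(2\delta)}*\one_{\{\delta\rho<2r\}},\qquad\theta^r=\chi^{2r}-\chi^r .
$$
Then $\chi^r=1$ where $\delta\rho\leq\frac32r$, $\chi^r=0$ where $\delta\rho\geq\frac52r$, and $|\partial^\alpha\chi^r|\leq C_\alpha(\delta/r)^{|\alpha|}$. Hence
$$
\theta^r\geq0,\qquad\sum_r\theta^r=\one_O,\qquad \tfrac32r\leq\delta\rho\leq5r\ \text{ on the supports of }\theta^r\text{ and }\nabla\chi^r .
$$
We consider Radon measures $v$ on $\Rn$ that satisfy, for some $s>0$,
\begin{equation}\label{good}
|v|(B_t(y))\leq s\Ln(B_t)\quad\text{for all }y\notin O,\ t>0 .
\end{equation}
Outside $O$ such a measure is absolutely continuous with $|v^a|\leq s$. Its slow truncation is
$$
\T v=\one_{\Rn\setminus O}\,v^a+\sum_r\theta^r\,(\varphi_r*v).
$$

We collect three elementary estimates. By \eqref{good}, $|v|(B_t(x))\leq s\Ln(B_{t+\rho(x)})$ for all $x$ and $t$, and so
\begin{equation}\label{pointwise}
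(\Psi_t*|v|)(x)\leq C\tau^{-n}s\quad\text{whenever }t\geq\tau\rho(x),\ 0<\tau\leq1 .
\end{equation}
Next, for $0<\gamma\leq1$,
\begin{equation}\label{integral}
\int_O(\Psi_{\gamma\rho(x)}*|v|)(x)\dif x\leq C\bigl(|v|(O)+s\Ln(O)\bigr).
\end{equation}
Indeed, if $|x-y|<\rho(x)/2$, then $y\in O$ and $\Psi_{\gamma\rho(x)}(x-y)\leq3^n\Psi_{2\gamma\rho(y)}(x-y)$, so Fubini's theorem gives the first term. If $|x-y|\geq\rho(x)/2$, then $\Psi_{\gamma\rho(x)}(x-y)\leq3^{n+1}\Psi_{\rho(x)}(x-y)$, and \eqref{pointwise} gives the second.

Finally, let $g\geq0$ be integrable and vanish outside $B_1$, and let $\eta\colon\Rn\to[0,1]$ be $1$-Lipschitz. Then
\begin{equation}\label{weights}
\Bigl|\sum_rg_r*(\eta\theta^r)-\eta\one_O\|g\|_{\lebe^1}\Bigr|\leq C\bigl(\delta+\|\rho\|_\infty\bigr)\|g\|_{\lebe^1}\one_O .
\end{equation}
To see this, note that $\theta^r$ vanishes on $B_r(y)$ unless $r\leq\delta\rho(y)\leq6r$. This leaves at most three values of $r$ if $y\in O$, and none otherwise. For each of them, the oscillation of $\eta\theta^r$ on $B_r(y)$ is at most $C\delta+2r$, and $r\leq\rho(y)$.

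The first lemma restores the constraint.

\begin{lemma}\label{restore}
For each $\varepsilon\in(0,\frac12)$ there exist $0<\delta\leq\gamma\leq\varepsilon$ with the following property. Suppose that $v$ satisfies \eqref{good} and that $\A v=\sum_{|\alpha|<k}\partial^\alpha\sigma_\alpha$ for some finite measures $\sigma_\alpha$. Then there are functions $E$ and $E'$, vanishing outside $O$, such that $\A(\T v+E+E')=\A v$ and
$$
|E(x)|\leq\varepsilon\,(\Psi_{\gamma\rho(x)}*|v|)(x)\ \text{ for }x\in O,\qquad\|E'\|_{\lebe^1}\leq C_\varepsilon\sum_{|\alpha|<k}\|\rho\|_\infty^{k-|\alpha|}\|\sigma_\alpha\| .
$$
If $v$ and $O$ are periodic and $\A v=0$, then $\T v$ and $E$ are periodic.
\end{lemma}

\begin{proof}
We first flatten the Fourier transform of $\varphi$ at the origin, as in the usual proof of Wiener's lemma. Fix a real even function $\psi$ with $\hat\psi\in\hold_c^\infty(\Rn)$ and $\hat\psi=1$ near $0$. For $R\geq1$ put
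$$
\Phi=\varphi+\psi_R-\psi_R*\varphi .
$$
Then $1-\hat\Phi=(1-\hat\varphi)(1-\hat\psi(R\,\cdot))$ vanishes near $0$, and the mean value theorem gives
\begin{equation}\label{flat}
|\Phi-\varphi|\leq CR^{-1}\Psi_R .
\end{equation}
Let $\Theta=\Phi_{1/2}-\Phi$, so that $\hat\Theta=0$ near $0$. By constant rank, the Moore--Penrose inverses $\A(\xi)^\dagger$ and $\B(\xi)^\dagger$ are smooth and homogeneous on $\Rn\setminus\{0\}$. The formulas
$$
\hat U=\mathrm{i}^{-l}\,\hat\Theta\,\B(\cdot)^\dagger,\qquad\hat Z=\mathrm{i}^{-k}\,\hat\Theta\,\A(\cdot)^\dagger
$$
therefore define real, matrix-valued Schwartz functions. Since $\B(\xi)\B(\xi)^\dagger+\A(\xi)^\dagger\A(\xi)$ is the identity of $V$,
\begin{equation}\label{split}
\Theta_r*v=r^l\B(U_r*v)+r^kZ_r*\A v .
\end{equation}

For $h$ a power of $2$ define
$$
v^h=\Phi_h*v-\B\sum_{r>h}r^l(1-\chi^r)\,U_r*v .
$$
The sum is finite, because $\chi^r\equiv1$ for $r>\delta\|\rho\|_\infty$. As $\A\B=0$, we have $\A v^h=\Phi_h*\A v$. Using \eqref{split} and summing by parts, we find
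\begin{equation}\label{expansion}
v^h=\chi^{2h}\,\Phi_h*v+\sum_{r>h}\theta^r\,\Phi_r*v+\sum_{r>h}F^r+\sum_{r>h}r^k(1-\chi^r)\,Z_r*\A v,
\end{equation}
where $F^r=r^l[\B,\chi^r](U_r*v)$. In each term of the commutator at least one derivative falls on $\chi^r$. Hence $F^r$ vanishes outside the support of $\nabla\chi^r$, and
$$
|F^r|\leq C_R\,\delta\,\Psi_r*|v|\leq C_R\,\delta R^n\,\Psi_{Rr}*|v| .
$$
Put
$$
E=\sum_r\theta^r\,(\Phi_r-\varphi_r)*v+\sum_rF^r,\qquad E'=\sum_rr^k(1-\chi^r)\,Z_r*\A v .
$$
Both functions vanish outside $O$. At each $x\in O$, only the at most three values of $r$ with $r\leq\delta\rho(x)\leq5r$ contribute to $E$. With $\gamma=R\delta$, we infer from \eqref{flat} that the sum of the moduli of the terms of $E(x)$ is at most
$$
\bigl(CR^{-1}+C_R\,\delta\bigr)(\Psi_{\gamma\rho(x)}*|v|)(x).
$$
Choose first $R$ and then $\delta$ so that the bracket and $\gamma$ are at most $\varepsilon$. The series for $E'$ converges in $\lebe^1$ and obeys the stated bound, since only $r\leq\|\rho\|_\infty$ occur and
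$$
\|r^kZ_r*\partial^\alpha\sigma_\alpha\|_{\lebe^1}\leq C_R\,r^{k-|\alpha|}\|\sigma_\alpha\| .
$$

It remains to let $h\to0$. By \eqref{pointwise}, the first three terms of \eqref{expansion} are bounded in $\lebe^\infty$, uniformly in $h$. The first tends to $0$ on $O$ and to $v^a$ almost everywhere outside $O$. Therefore $v^h\to\T v+E+E'$ in the sense of distributions, and $\A(\T v+E+E')=\A v$. The construction commutes with translations, which gives the last assertion.
\end{proof}

The second lemma says that averaging destroys a definite amount of mass whenever $v$ concentrates away from the wave cone. It is a uniform version of the theorem of De~Philippis and Rindler \cite{DPR}, which extends Alberti's rank-one theorem \cite{Alberti}. The last paragraph of the proof is their argument.

\begin{lemma}\label{local}
For each $\kappa>0$ there exist $\beta>0$ and $C_\kappa>0$ with the following property. If $v$ is a finite measure with $\A v=0$ in $B_r(x)$ and $S$ is a Borel set with $\Ln(S\cap B_r(x))\leq\beta r^n$, then
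$$
r^{-n}\dL(v)\bigl(S\cap B_{r/2}(x)\bigr)\leq\kappa\,r^{-n}|v|(B_r(x))+C_\kappa\bigl(\varphi_r*|v|-|\varphi_r*v|\bigr)(x).
$$
\end{lemma}

\begin{proof}
By scaling we take $x=0$ and $r=1$. If the assertion fails, there are measures $v_i$ and Borel sets $S_i\subset B_{1/2}$ with $\A v_i=0$ in $B_1$, $|v_i|(B_1)=1$, $\Ln(S_i)\to0$ and
$$
\dL(v_i)(S_i)\geq\kappa,\qquad\int\varphi\dif|v_i|-\Bigl|\int\varphi\dif v_i\Bigr|\to0 .
$$
We may enlarge $S_i$ to be open. Choose unit vectors $P_i$ with $P_i\cdot\int\varphi\dif v_i=|\int\varphi\dif v_i|$. The last difference then equals
$$
\frac12\int\varphi\,\Bigl|\frac{\dif v_i}{\dif|v_i|}-P_i\Bigr|^2\dif|v_i| .
$$
Along a subsequence $P_i\to P$, and by the Cauchy--Schwarz inequality the mass of $v_i-P|v_i|$ on $B_{3/4}$ tends to zero. Consequently
$$
\kappa\leq\dL(P)\liminf_i|v_i|(S_i).
$$
In particular $P\notin\Lambda$ and $\liminf_i|v_i|(S_i)\geq\kappa$.

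Take $\zeta\in\hold_c^\infty(B_{3/4},[0,1])$ with $\zeta=1$ on $B_{1/2}$. Put $p_i=\zeta|v_i|$ and $e_i=\zeta v_i-Pp_i$. Then $p_i\geq0$, $\|e_i\|\to0$ and
$$
\A(Pp_i)=-\A e_i+\sum_{|\alpha|<k}\partial^\alpha\sigma_{\alpha,i},
$$
with bounded sequences of measures $\sigma_{\alpha,i}$. After mollifying this equation with a sufficiently small radius, we may assume that all its terms are smooth and compactly supported. Since $S_i$ is open, we can keep $\liminf_i\int_{S_i}p_i\dif x\geq\kappa$.

As $\A(\xi)P\neq0$ for $\xi\neq0$, we can apply the Fourier multiplier $(1-\hat\psi(\xi))\,\mathrm{i}^{-k}(\A(\xi)P)^\dagger$, with $\psi$ as in the previous proof. We obtain
$$
p_i=q_i-Qe_i,\qquad q_i=\psi*p_i+\sum_{|\alpha|<k}K_\alpha*\sigma_{\alpha,i}.
$$
Here $Q$ is a Mikhlin multiplier of order zero. The kernels $K_\alpha$ are integrable, because their transforms are smooth and, for large $|\xi|$, homogeneous of negative degree. Thus $(q_i)$ is uniformly integrable. Moreover $Qe_i\to0$ in the sense of distributions, and also in measure by the weak type $(1,1)$ estimate. Since $p_i\geq0$, we have $(Qe_i)^+\leq|q_i|$, so $(Qe_i)^+\to0$ in $\lebe^1_{\mathrm{loc}}$ by Vitali's theorem. The identity $|Qe_i|=2(Qe_i)^+-Qe_i$ now gives $Qe_i\to0$ in $\lebe^1_{\mathrm{loc}}$. Hence $(p_i)$ is uniformly integrable on $B_{1/2}$, which contradicts $\Ln(S_i)\to0$.
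\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
We minimize the mass among all modifications of the sequence that preserve the oscillation and do not increase convex energies. For finite measures $v$, $w$ on $\Omega$ put
$$
e(w,v)=\Ln(\{w^a\neq v^a\})+\sup_{\eta,H}\int_\Omega\eta\dif\,\bigl(H(w)-H(v)\bigr).
$$
The supremum is over $1$-Lipschitz functions $\eta\colon\Rn\to[0,1]$ and convex, positively $1$-homogeneous, $1$-Lipschitz integrands $H$. The quantity $e$ is nonnegative and satisfies the triangle inequality. We call $(w_i)$ a \emph{reduction} of $(v_j)$ if, for some subsequence $(v_{j_i})$, the measures $w_i-v_{j_i}$ have compact support in $\Omega$ and
$$
\A(w_i-v_{j_i})=0,\qquad e(w_i,v_{j_i})\to0 .
$$
A reduction is a bounded $\A$-free sequence, and a reduction of a reduction is a reduction. If a reduction generates $\mu$, then $\mu\preceq\nu$. Indeed, the oscillation measures agree because $w_i^a-v_{j_i}^a\to0$ in measure, and then \eqref{order} follows from the definition of $e$.

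We first prove the following claim:
\begin{equation}\label{claim}
\begin{gathered}
\text{if }a\coloneqq\int_\Omega\langle\nu_x^\infty,\dL\rangle\dif\lambda>0,\text{ then }(v_j)\text{ has a reduction }(w_i)\\
\text{with }\limsup_i\|w_i\|<\lim_j\|v_j\| .
\end{gathered}
\end{equation}
Let $M\geq1$ be a bound for $\|v_j\|$. Put $\kappa=2^{-n-4}a/M$ and take $\beta$, $C_\kappa$ from Lemma \ref{local}. Let $\varepsilon\in(0,a/4)$ be small and take $\delta$, $\gamma$ from Lemma \ref{restore}. Since $\lambda(\partial\Omega)=0$, there is an open set $\Omega'\Subset\Omega$ with $|v_j|(\Omega\setminus\Omega')<\varepsilon$ for large $j$. Choose $\zeta\in\hold_c^\infty(\Omega,[0,1])$ equal to $1$ near $\overline{\Omega'}$. For large $j$, the measure $v=\zeta v_j$ satisfies on $\Rn$
$$
\A v=\sum_{|\alpha|<k}\partial^\alpha\sigma_\alpha,\qquad\|\sigma_\alpha\|\leq C_\zeta M .
$$

Let $O$ be the open set on which the centred Hardy--Littlewood maximal function of $|v|$ exceeds $s$. Then \eqref{good} holds and $s\Ln(O)\leq CM$. Both $\|\rho\|_\infty$ and the distance from any point of $O$ to the support of $\zeta$ are at most $C(M/s)^{1/n}$. We can therefore fix $s$, independently of $j$, so large that
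$$
O\Subset\Omega,\qquad\Ln(O)+\|\rho\|_\infty+\|E'\|_{\lebe^1}\leq\varepsilon,
$$
and that $\zeta=1$ on the $2\|\rho\|_\infty$-neighbourhood of $\Omega'$. Here $E$ and $E'$ are the functions from Lemma \ref{restore}. Put
$$
w=(1-\zeta)v_j+\T v+E+E' .
$$
The measure $w-v_j$ is concentrated on $O$ and is annihilated by $\A$. By \eqref{integral},
\begin{equation}\label{close}
\|w-\T v\|\leq CM\varepsilon .
\end{equation}
For $\eta$ and $H$ as in the definition of $e$, Jensen's inequality and \eqref{weights} give
\begin{align*}
\int\eta H(\T v)\dif x&\leq\int_{\Rn\setminus O}\eta\dif H(v)+\int\sum_r\varphi_r*(\eta\theta^r)\dif H(v)\\
&\leq\int\eta\dif H(v)+CM\varepsilon .
\end{align*}
Together with \eqref{close} and $\|v-v_j\|<\varepsilon$, this shows that
\begin{equation}\label{small}
e(w,v_j)\leq CM\varepsilon .
\end{equation}
For $\eta=1$ and $H=|\cdot|$ we keep the defect in Jensen's inequality and find
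\begin{equation}\label{mass}
\|w\|\leq\|v_j\|-\mathcal D+CM\varepsilon,\qquad\mathcal D=\sum_r\int\theta^r\bigl(\varphi_r*|v|-|\varphi_r*v|\bigr)\dif x .
\end{equation}

We now bound $\mathcal D$ from below. Let $L=2s+s(6/\delta)^n\Ln(B_1)/\beta$, which does not depend on $j$. Let $N$ be a Lebesgue null Borel set carrying $v_j^s$, and put
$$
S=\Omega'\cap\bigl(\{|v_j^a|>L\}\cup N\bigr).
$$
If $\theta^r(x)\neq0$, then $r+\rho(x)\leq6r/\delta$, and so by \eqref{good}
$$
\Ln(S\cap B_r(x))\leq L^{-1}|v|(B_r(x))\leq\beta r^n .
$$
For such $x$ and $r$ the inequality of Lemma \ref{local} holds: either $B_{r/2}(x)$ misses $\Omega'$ and its left-hand side is zero, or $\A v=0$ in $B_r(x)$. We multiply it by $\theta^r(x)$, integrate in $x$ and sum over $r$. Then we apply \eqref{weights} with $\eta=1$ and with $g=\one_{B_{1/2}}$ and $g=\one_{B_1}$. Since $L>s$, we have $|v|(S\setminus O)=0$. For small $\varepsilon$ we obtain
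$$
\dL(v)(S)\leq3\cdot2^n\kappa M+C\,C_\kappa\mathcal D\leq\frac a4+C\,C_\kappa\mathcal D .
$$
On the other hand, test the generation of $\nu$ with $f(z)=b(|z|)\dL(z)$, where $b\colon[0,\infty)\to[0,1]$ is continuous, vanishes on $[0,L]$ and equals $1$ on $[2L,\infty)$. This gives $\liminf_jf(v_j)(\Omega)\geq a$. Hence $\dL(v)(S)\geq a/2$ for all large $j$, and
$$
\mathcal D\geq\frac{a}{4C\,C_\kappa}.
$$
This bound does not depend on $\varepsilon$. Letting $\varepsilon\to0$ along a sequence, and choosing each time a sufficiently large $j$, we deduce \eqref{claim} from \eqref{small} and \eqref{mass}.

Next let $m$ be the infimum of $\liminf_i\|w_i\|$ over all reductions of $(v_j)$. For each integer $p\geq1$ we can choose an arbitrarily late term $w$ of some reduction, associated with a term $v_j$, such that $\|w\|<m+1/p$ and $e(w,v_j)<1/p$. These terms form a reduction $(w_i)$ with $\|w_i\|\to m$. After passing to a subsequence, it generates a Young measure $\mu=(\nu_x,\omega,\mu_x^\infty)\preceq\nu$. In particular $\omega(\partial\Omega)=0$, so \eqref{claim} applies to $(w_i)$. By the minimality of $m$,
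$$
\int_\Omega\langle\mu_x^\infty,\dL\rangle\dif\omega=0 .
$$
As $\Lambda$ is closed, $\mu_x^\infty(\Lambda)=1$ for $\omega$-a.e.\ $x$. Testing with the integrand $f$ above gives
$$
\limsup_i\int_{\{|w_i^a|\geq2L\}}\dL(w_i^a)\dif x\leq\int_\Omega\int_{\{|z|>L\}}|z|\dif\nu_x(z)\dif x ,
$$
and the right-hand side tends to zero as $L\to\infty$. This proves (b). The measures $z_i=v_{j_i}-w_i$ satisfy (a); they tend weakly-$*$ to zero because $\mu$ and $\nu$ have the same barycentre.

For the converse, suppose that $\Lambda$ spans $V$, and let $\mu\preceq\nu$ be as in the statement. Take densities with respect to $\Ln$ in \eqref{order}, first for a countable dense family of integrands $H$. For a.e.\ $x$ and all $H$ we get
$$
\omega^a(x)\langle\mu_x^\infty,H\rangle\leq\lambda^a(x)\langle\nu_x^\infty,H\rangle,
$$
with equality when $H$ is linear. Let $f$ be $\A$-quasiconvex and of linear growth, and let $H$ be convex and positively $1$-homogeneous with $H\geq f^\infty$ on $\Lambda$. Since $\mu$ satisfies \eqref{jensen} and $\mu_x^\infty$ is carried by $\Lambda$,
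\begin{equation}\label{improved}
f\bigl(\bar\nu_x+\lambda^a(x)\bar\nu_x^\infty\bigr)\leq\langle\nu_x,f\rangle+\lambda^a(x)\langle\nu_x^\infty,H\rangle .
\end{equation}
By \cite{KiKr} we may take for $H$ the convex envelope of $f^\infty$. Then $H\leq f^\infty$ on $V$, so \eqref{jensen} holds for $\nu$. The barycentre of $\nu$ is that of $\mu$, and hence $\nu$ is $\A$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $\A=\curl$. Suppose that $\mu\preceq\nu$ is generated by $\sbv$ maps as in the statement. Their jump parts have rank one and their approximate gradients do not concentrate, so $\mu_x^\infty(\Lambda)=1$ for $\omega$-a.e.\ $x$. The last paragraph of the previous proof shows that $\nu$ satisfies \eqref{jensen}. Its barycentre is that of $\mu$, which is the gradient of a $\bv$ map. Hence $\nu$ is generated by gradients.

Conversely, let $\nu$ be generated by gradients and apply Theorem \ref{decomp}. The measures $z_j$ are curl-free on $\Rn$, hence gradients, and so $\mu$ is generated by gradients of $\bv$ maps. By area-strict approximation \cite{KrRi}, it is also generated by $(Du_j)$ for some $u_j\in(\hold^\infty\cap\sobo^{1,1})(\Omega,\R^N)$. As in the previous proof, the functions $\dL(Du_j)$ are uniformly integrable.

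Let $L_j\to\infty$ so slowly that the restrictions of $Du_j$ to $\{|Du_j|\leq L_j\}$ are uniformly integrable. The open sets $G_j=\{|Du_j|>L_j\}$ have vanishing measure, and so $\int_{G_j}\dL(Du_j)\dif x\to0$. We can therefore find step functions
$$
g_j=\sum_Qa_Q\otimes b_Q\,\one_Q,\qquad|b_Q|=1,\qquad\|\one_{G_j}Du_j-g_j\|_{\lebe^1}\to0,
$$
each sum running over finitely many disjoint cubes $Q\Subset G_j$. With $\{t\}$ the fractional part of $t$, we subtract sawtooth functions as in \cite{Alberti0}:
$$
w_j(x)=u_j(x)-\frac1{p}\sum_Q\one_Q(x)\,\{p\,b_Q\cdot x\}\,a_Q .
$$
Then $w_j\in\sbv(\Omega,\R^N)$, and the approximate gradients $\nabla w_j=Du_j-g_j$ are uniformly integrable. They differ from $Du_j$ only on $G_j$, so they have oscillation measure $(\nu_x)$. For fixed $j$, up to a measure of mass $O(1/p)$ on the boundaries of the cubes,
$$
D^sw_j=\frac1p\sum_Qa_Q\otimes b_Q\,\mathscr H^{n-1}\mres\bigl(Q\cap\{x\colon p\,b_Q\cdot x\in\mathbb Z\}\bigr).
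$$
Hence $h(D^sw_j)\wstar h(g_j)\Ln$ as $p\to\infty$, for each Lipschitz and positively $1$-homogeneous integrand $h$. Moreover
$$
\|h(Du_j-g_j)+h(g_j)-h(Du_j)\|_{\lebe^1}\to0 .
$$
Choosing $p=p_j$ large by a diagonal argument, we get $h(Dw_j)-h(Du_j)\Ln\wstar0$ on $\overline\Omega$ for all such $h$. A Young measure is determined by its oscillation measure and its action on these integrands. Therefore $(Dw_j)$ generates $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
We identify maps on the torus with periodic maps on $\Rn$. Put $u=\dist(v,K)$, $I=\int_Xu\dif x$ and $m=\max_{z\in K}|z|$. For $t>0$ to be chosen, let $O$ be the set on which the maximal function of $u$ exceeds $t$. Its measure in $X$ is at most $CI/t$. If $O$ is the whole torus, then $I\geq t/C$, and any constant $\tilde v\in K$ has the required properties.

Otherwise $\rho$ is bounded, and \eqref{good} holds for $u$ with $s=t$ and for $v$ with $s=m+t$. Apply Lemma \ref{restore} with a parameter $\varepsilon'$ and with $\sigma_\alpha=0$. Then $\tilde v=\T v+E$ satisfies $\A\tilde v=0$. Almost everywhere outside $O$ we have $\tilde v=v$ and $u\leq t$. On $O$, the convexity of $K$ and \eqref{pointwise} applied to $u$ give
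$$
\dist(\T v,K)\leq\sum_r\theta^r\,\varphi_r*u\leq C\delta^{-n}t .
$$
Since $|v|\leq m+u$, we also have $|E|\leq C\varepsilon'(m+\gamma^{-n}t)$. Choose first $\varepsilon'$ and then $t$, depending only on $\A$, $m$ and $\varepsilon$, so that $\dist(\tilde v,K)\leq\varepsilon$ almost everywhere. Finally, $|\tilde v-v|\leq(u+2m+\varepsilon)\one_O$, which gives the stated estimate.
\end{proof}

\begin{remark}\label{jensenremark}
Suppose that $\Lambda$ spans $V$. Combining the two parts of Theorem \ref{decomp}, we see that \eqref{improved} holds for \emph{every} $\A$-free Young measure with $\lambda(\partial\Omega)=0$. So in Jensen's inequality \eqref{jensen}, the recession integrand may be replaced by any convex, positively $1$-homogeneous $H$ that majorizes it on the wave cone only. For square matrices and a quasiconvex $f$ of linear growth with $f^\infty\leq|\cdot|$, one may take $H(z)=\sqrt2\,|z^{\mathrm{sym}}|$, although Korn's inequality fails in $\lebe^1$.

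The theorem of \cite{KrRa_conc} also follows. Iterating the inequality $f(z+w)\leq f(z)+f^\infty(w)$ for $w\in\Lambda$, and approximating $\mu_x^\infty$ by finitely supported measures, we see that $(\delta_{\bar\nu_x},\omega,\mu_x^\infty)$ satisfies \eqref{jensen}. By the converse part of Theorem \ref{decomp}, $(\delta_{\bar\nu_x},\lambda,\nu_x^\infty)$ is then $\A$-free.
\end{remark}

\begin{remark}\label{norank}
The rank condition is needed only to preserve the constraint exactly. Let $\A$ be an arbitrary homogeneous operator of order $k$, and suppose that $(v_j)$ generates $\nu$ with $\lambda(\partial\Omega)=0$ and
\begin{equation}\label{asymptotic}
\A v_j=\sum_{|\alpha|=k}\partial^\alpha\sigma_{\alpha,j},\qquad\|\sigma_{\alpha,j}\|\to0 .
\end{equation}
Then, along a subsequence, there are measures $w_j$ that satisfy a condition of the form \eqref{asymptotic} and conclusion (b) of Theorem \ref{decomp}, with $\Ln(\{w_j^a\neq v_j^a\})\to0$.

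Indeed, the operator $\A'(v,\sigma)=\A v-\sum\partial^\alpha\sigma_\alpha$ has a surjective symbol for $\xi\neq0$, and hence constant rank. Theorem \ref{decomp} applied to $(v_j,\sigma_j)$ yields a sequence $(w_j,\tau_j)$. Taking $H(z,\sigma)=|\sigma|$ in \eqref{order}, and using that the oscillation measure is unchanged, we get $\|\tau_j\|\to0$. It remains to observe that the wave cone of $\A'$ meets $V\times\{0\}$ in $\Lambda\times\{0\}$.

In particular, $\langle\nu_x^\infty,H\rangle\geq0$ for $\lambda$-a.e.\ $x$ whenever $H$ is convex, positively $1$-homogeneous and nonnegative on $\Lambda$. For $k=1$ and $\nu_x=\delta_0$, this is the dual form of the vanishing mass theorem of \cite{GR}.
\end{remark}

\begin{example}\label{ex}
Let $\Omega$ be the unit square in $\R^2$, let $\mathrm I$ be the identity matrix and put $\nu_x=\frac12(\delta_{\mathrm I}+\delta_{-\mathrm I})$, as in \cite{KrRa_conc}. For an orthogonal matrix $J$ consider the Young measure
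$$
\nu^J=\Bigl(\nu_x,\ \sqrt2\,\mathscr L^2,\ \tfrac14\sum_{\pm}\bigl(\delta_{\pm\mathrm I/\sqrt2}+\delta_{\pm J/\sqrt2}\bigr)\Bigr).
$$
Its concentration directions are invertible and have mean zero. For every $J$, the concentration part on its own is generated by gradients, by Theorem \ref{thm} with $w_j=0$. The coupling with the oscillation, however, depends on $J$.

Let $J=\operatorname{diag}(-1,1)$. Let $\tau_j$ be a $1/j$-periodic Lipschitz function whose slope is $1$ on one half of each period and $-1$ on the other. Put
$$
w_j(x)=\bigl(\tau_j(x_1),\ \tau_j'(x_1)\,j^{-2}\{j^2x_2\}\bigr).
$$
Then $\nabla w_j=\pm\mathrm I$, the jumps across vertical lines have mass $O(1/j)$, and $(Dw_j)$ generates
$$
\mu=\bigl(\nu_x,\ \mathscr L^2,\ \tfrac12(\delta_{e_2\otimes e_2}+\delta_{-e_2\otimes e_2})\bigr).
$$
Since $e_2\otimes e_2=\frac12(\mathrm I+J)$, we have $\mu\preceq\nu^J$, and so $\nu^J$ is generated by gradients. The Young measure with oscillation $\nu_x$ and no concentration also lies below $\nu^J$, but it is not generated by gradients. Indeed, by \cite{Zhang} the quasiconvex envelope $f$ of $\dist(\cdot,\{\pm\mathrm I\})$ satisfies $f(0)>0=f(\pm\mathrm I)$.

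Now let $J$ be a rotation, and let $H$ be $\sqrt2$ times the distance to the plane of conformal matrices. On rank-one matrices $H=|\cdot|\geq f^\infty$. For $\nu^J$, inequality \eqref{improved} would read $f(0)\leq0$. Hence $\nu^J$ is not generated by gradients, and this remains so however much its concentration measure is increased.
\end{example}

\end{document}
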